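\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Form}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Coxeter polynomials of Hochschild lattices]{Coxeter polynomials of Hochschild lattices\\ and of word lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapoton conjectured that the Coxeter polynomials of Hochschild lattices are products of cyclotomic polynomials. Pilaud and Poliakova observed the same phenomenon for the $(m,n)$-word lattices, of which Hochschild lattices are the case $m=1$. We prove both statements, for all $m$ and $n$, by an explicit product formula. This formula corrects and completes the factorization proposed by Chapoton. We also show that the Coxeter matrix of the $n$-th Hochschild lattice has finite order if and only if $n\leq3$, and we prove two observations of Combe on the number of $k$-chains.
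\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
In~\cite{Com21}, Combe studies the Hochschild lattices $\Tr(n)$, which first appeared as intervals of Chapoton's dexter order~\cite{Cha20}. She proves that they are EL-shellable, extremal, and constructible by interval doubling, and she gives a recursion for their $k$-chains. An appendix by Chapoton contains two conjectures, supported by computations for $n\leq10$. The first says that the Coxeter polynomial of $\Tr(n)$ is a product of cyclotomic polynomials. The second proposes a factorization, in which some exponents are left ambiguous.
\smallbreak

The lattice theory of $\Tr(n)$ was developed further by M\"uhle~\cite{Muh22}. Pilaud and Poliakova~\cite{PP23} then introduced the $(m,n)$-word lattices $\W(m,n)$, with $\W(1,n)=\Tr(n)$, and M\"uhle~\cite{Muh23} extended to them Combe's results on extremality and interval doubling. Pilaud and Poliakova report that the Coxeter polynomial of $\W(m,n)$ also seems to be a product of cyclotomic polynomials. To our knowledge this has remained open, even for $m=1$.
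\smallbreak

Similar statements are known for Tamari lattices~\cite{Cha07,Rog21}, for Cambrian lattices~\cite{Kle26}, and for lattices of partitions in a rectangle~\cite{Yil19,Got24}. In these cases the Coxeter matrix has finite order. Such an explanation is not available here, since Chapoton found by computer that the order is infinite for $\Tr(4)$ and $\Tr(5)$.
\smallbreak

Our main result, Theorem~\ref{thm:main}, is a formula for the Coxeter polynomial of $\W(m,n)$, valid for all $m$ and $n$, which shows that all its roots are roots of unity. For Hochschild lattices it becomes a product over binary necklaces (Theorem~\ref{thm:hoch}). This proves Chapoton's first conjecture and determines all the exponents in the second. It also shows that one of the unambiguous exponents proposed for $n=18$ has to be corrected. The idea is to let the Coxeter matrix act on particles moving around a circle. In a suitable basis the action is block triangular, and its diagonal blocks are signed permutation matrices.
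\smallbreak

Section~\ref{sec:def} gives an encoding of $(m,n)$-words and a tensor model for their Coxeter matrix. Section~\ref{sec:spec} contains the computation of the Coxeter polynomials, followed by a study of Jordan blocks. We show there that the Coxeter matrix of $\Tr(n)$ has finite order exactly when $n\leq3$, and that the one of $\W(m,n)$ has infinite order for all $m\geq1$ and $n\geq7$. In Section~\ref{sec:chains}, the same encoding gives a closed formula for the number of $k$-chains of $\Tr(n)$, and explains two integer sequences noticed in~\cite{Com21}.

\subsubsection*{General notations and conventions}
We write $[i,j]:=\{i,\dots,j\}$ and $[i]:=[1,i]$. The number $\One_A$ is $1$ if the assertion $A$ holds and $0$ otherwise. A binary word $w$ has length $|w|$ and contains $|w|_1$ letters $1$. Exponents on letters denote repetition, and $\epsilon$ is the empty word. Vector spaces are over $\Q$.

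\section{Definitions and first properties}\label{sec:def}

\subsection{Word lattices and supports}
Let $m\geq0$ and $n\geq1$. An \emph{$(m,n)$-word} is a word $u$ of length $n$ on $[0,m+1]$ such that $u_1\neq m+1$ and such that the letters different from $m+1$ are weakly decreasing from left to right. The lattice $\W(m,n)$ is the set of these words with the componentwise order $\Leq$~\cite{PP23}. The $(1,n)$-words are the triwords of~\cite{Com21}. For instance, $\Tr(2)=\W(1,2)=\{00,02,10,11,12\}$.
\smallbreak

Let $L:=m+n+1$. The elements of $[L]$ are called \emph{sites} and are placed on a circle, with $1$ following $L$. The sites in $[2,n]$ are \emph{free}, and the $m+2$ other ones are \emph{fixed}. In particular $1$ and $L$ are fixed. A \emph{support} is a set of sites containing all the fixed sites.
\smallbreak

For $u\in\W(m,n)$, let $K(u):=[L]\setminus\{p: u_p=m+1\}$. For $i\in[m]$, let $p_i(u)$ be the first position of a letter at most $m-i$ in $u$, or $n+1$ if there is no such letter.

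\begin{Lemma}\label{lem:code}
The map $u\mapsto(K(u),p_1(u),\dots,p_m(u))$ is a bijection from $\W(m,n)$ to the tuples formed by a support $K$ and elements $p_1\leq\dots\leq p_m$ of $K\cap[n+1]$. Moreover, $u\Leq u'$ if and only if $K(u)\supseteq K(u')$ and $p_i(u)\leq p_i(u')$ for all $i\in[m]$.
\end{Lemma}

\begin{proof}
For a given $K=K(u)$, the restriction of $u$ to $K\cap[n]$ is an arbitrary weakly decreasing word on $[0,m]$. Such words correspond bijectively to the sequences $(p_i)$ by the formula $u_p=\#\{i:p<p_i\}$. This formula also shows that the stated conditions imply $u\Leq u'$. Conversely, if $u\Leq u'$, then $u_p=m+1$ implies $u'_p=m+1$, and $u'_p\leq m-i$ implies $u_p\leq m-i$.
\end{proof}

\subsection{A tensor model for Coxeter matrices}
Let $M$ be the matrix with entries $M(u,u'):=\One_{u\Leq u'}$. As in~\cite{Com21}, the \emph{Coxeter matrix} of $\W(m,n)$ is $C:=-M(M^{-1})^t$, and the \emph{Coxeter polynomial} is $\det(x-C)$. If $M$ is the Gram matrix of a bilinear form, then the unique operator $T$ satisfying
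\begin{equation}\label{equ:T}
\Form{Tv,v'}=\Form{v',v}
\end{equation}
has matrix $(M^{-1})^tM$. Hence $C$ is similar to $-T$.
\smallbreak

Let $U$ be the plane spanned by three vectors $a_0,a_1,a_2$ with sum zero, the indices being read modulo $3$. We set $\Form{a_i,a_j}:=1,0,-1$ when $j-i\equiv0,1,2$, respectively. Then $\Form{a_{i+1},a_j}=-\Form{a_j,a_i}$. Let $E$ be the tensor product of one copy of $U$ for each free site, with the product form. Let $\sigma$ act on $E$ by $a_i\mapsto a_{i+1}$ in every factor. The vectors $a_K:=\bigotimes_{p=2}^n a_{\One_{p\in K}}$, indexed by the supports, form a basis of $E$, and
\begin{equation}\label{equ:E}
\Form{a_K,a_J}=(-1)^{\#K-\#J}\,\One_{K\supseteq J},
\qquad
\Form{\sigma y,y'}=(-1)^{n-1}\Form{y',y}.
\end{equation}
We denote by $\pi_K$ the projection onto $\Q a_K$ in this basis.
\smallbreak

We endow $\Q^L$ with the form $\Form{e_p,e_q}:=\One_{p\leq q}$, and its exterior powers with the forms given by determinants. For a set $P$ of sites, $e_P$ is the wedge of the $e_p$, $p\in P$, in increasing order. For a support $K$, let $H_K$ be the space of vectors of $\Q^K\subseteq\Q^L$ whose coordinates have sum zero. Let $s_K:\Q^L\to\Q^K$ send $e_q$ to $e_{q'}$, where $q'$ is the first element of $K$ strictly after $q$ on the circle. The number $\Form{s_Ke_q,e_p}+\Form{e_p,e_q}$ does not depend on $p\in K$, so that
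\begin{equation}\label{equ:shift}
\Form{s_Kh,h'}=-\Form{h',h}\qquad\text{for all }h\in\Q^L,\ h'\in H_K.
\end{equation}

For $k\geq0$, we consider the following subspaces of $E\otimes\Lambda^k\Q^L$, with the product form:
\begin{equation}
V_k:=\bigoplus_K a_K\otimes\Lambda^kH_K
\quad\subseteq\quad
F_k:=\bigoplus_K a_K\otimes\Lambda^k\Q^K.
\end{equation}
The words with a given support form a lattice of partitions in a rectangle. The exterior power attached to it here is a linear counterpart of the descriptions of its Coxeter transformation by Y\i ld\i r\i m~\cite{Yil19} and of its derived category by Gottesman~\cite{Got24}.

\begin{Lemma}\label{lem:gram}
For any $k\geq0$, the form is nondegenerate on $V_k$. Moreover, $V_m$ has a basis whose Gram matrix is $M$.
\end{Lemma}

\begin{proof}
The basis $(e_p-e_L)_{p\in K\setminus\{L\}}$ of $H_K$ has the unitriangular Gram matrix $(\One_{p\leq q})$. Hence the form is nondegenerate on $\Lambda^kH_K$. It is block triangular on $V_k$ by~\eqref{equ:E}, which proves the first assertion.
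\smallbreak

To the word encoded by $(K,p_1,\dots,p_m)$ we attach the vector
\begin{equation*}
(-1)^{\#K}a_K\otimes(e_{p_1}-e_L)\wedge(e_{p_2}-e_{L-1})\wedge\dots\wedge(e_{p_m}-e_{n+2})\in V_m.
\end{equation*}
Its pairing with the vector attached to $(J,q_1,\dots,q_m)$ is
\begin{equation*}
\One_{K\supseteq J}\,\det\bigl(\One_{p_i\leq q_j}-\One_{i<j}\bigr)_{i,j\in[m]}.
\end{equation*}
If $p_i\leq q_i$ for all $i$, this matrix is lower unitriangular. If $p_r>q_r$ for some $r$, its entries with $i\geq r\geq j$ form a zero block of size $(m-r+1)\times r$, so the determinant vanishes. By Lemma~\ref{lem:code}, the Gram matrix of our vectors is $M$, and they are therefore independent. There are $\binom{\#K-1}{m}=\dim\Lambda^mH_K$ of them for each $K$, so they form a basis.
\end{proof}

Let $\partial$ be the contraction of the exterior factor by the linear form $e_p\mapsto1$. Thus $\partial e_P$ is the alternating sum of the $e_{P\setminus\{p\}}$. Finally, we define an operator $\Theta$ on $E\otimes\Lambda^k\Q^L$ by
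\begin{equation}\label{equ:theta}
\Theta(y\otimes h):=\sum_K\pi_K(\sigma y)\otimes(\Lambda^ks_K)(h).
\end{equation}
On $V_0=F_0=E$, one has $\Theta=\sigma$.

\begin{Proposition}\label{prop:model}
For any $k\geq0$, the operator $\Theta$ induces automorphisms of $V_k$ and $F_k$. For $k\geq1$, it commutes with the maps of the exact sequence
\begin{equation}\label{equ:exact}
0\longrightarrow V_k\longrightarrow F_k\overset{\partial}{\longrightarrow}V_{k-1}\longrightarrow0.
\end{equation}
The restriction of $\Theta$ to $V_m$ is similar to $(-1)^{m+n}C$.
\end{Proposition}

\begin{proof}
Exactness follows from the decompositions $\Q^K=H_K\oplus\Q e_L$. The image of $\Theta$ lies in $F_k$. Since $s_K$ preserves the sum of the coordinates, $\Theta$ commutes with $\partial$, and so it preserves $V_k$.
\smallbreak

Let $v=y\otimes h$, and let $v'=a_J\otimes h'$ with $h'\in\Lambda^kH_J$. By~\eqref{equ:E}, only the terms of~\eqref{equ:theta} with $K\supseteq J$ contribute to $\Form{\Theta v,v'}$. For these terms $H_J\subseteq H_K$, so~\eqref{equ:shift} applies and gives
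\begin{equation*}
\Form{\Theta v,v'}=(-1)^k\sum_K\Form{\pi_K\sigma y,a_J}\Form{h',h}=(-1)^{k+n-1}\Form{v',v}.
\end{equation*}
By Lemma~\ref{lem:gram}, $\Theta$ is invertible on $V_k$, hence on $F_k$ by~\eqref{equ:exact}. On $V_m$, a comparison with~\eqref{equ:T} gives $\Theta=(-1)^{m+n-1}T$.
\end{proof}

\section{Spectral properties}\label{sec:spec}
By Proposition~\ref{prop:model}, it is enough to find the characteristic polynomial of $\Theta$ on each $F_k$. Until Section~\ref{subsec:poly}, we fix $k\geq1$.

\subsection{Configurations and moves}
A \emph{configuration} is a pair $\gamma=(K,P)$, where $K$ is a support and $P$ is a subset of $K$ with $k$ elements, called \emph{particles}. The \emph{bit} of a site $p$ is $b_p:=\One_{p\in K}$. For a particle $q$, let $q^+$ be the next particle on the circle. The \emph{arc} of $q$ is the cyclic interval $(q,q^+]$, which is the whole circle if $k=1$. For $p$ in this arc, let $D_p$ be the number of elements of $K$ from $p$ to $q^+$, both included. The \emph{gap} of $q$ is $D_{q+1}$, that is, the number of elements of $K$ in its arc.
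\smallbreak

The \emph{carry} of an integer $D$ is $\epsilon,1,0$ when $D\equiv0,1,2\pmod3$, respectively. Its \emph{level} is $D+1$ if the carry is $1$, and $D$ otherwise. The carry and the level of a particle are those of its gap. A particle is \emph{active} if its carry is not $\epsilon$, or equivalently if its level is congruent to $2$ modulo $3$. The \emph{degree} of $\gamma$ is its number of inactive particles.
\smallbreak

The binary word $w(\gamma)$ is obtained by reading the sites from $1$ to $L$. At each site we write its bit if it is free, and then the carry of its particle if it has one. We also set
\begin{equation}\label{equ:basis}
y(\gamma):=\bigotimes_{p=2}^n a_{b_p+D_p-1},
\qquad
\xi(\gamma):=\eta(\gamma)\,y(\gamma)\otimes e_P,
\qquad
\eta(\gamma):=\prod_{q\text{ active}}(-1)^{c(q)+o(q)},
\end{equation}
where $c(q)$ is the carry of $q$ and $o(q)$ is the number of free sites in $[q]$.

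\begin{Lemma}\label{lem:basis}
The vectors $\xi(\gamma)$ form a basis of $F_k$.
\end{Lemma}

\begin{proof}
One has $F_k=\bigoplus_PE_P\otimes e_P$, where $E_P$ is the space of tensors having the factor $a_1$ at each free site of $P$. Fix $P$, and choose the bits by going backwards through each arc. At a free site of $P$, the factor of $y(\gamma)$ is $a_1$. At any other free site $p$, it is $a_{D_{p+1}-1+2b_p}$, where $D_{p+1}$ depends only on bits already chosen. The two values of $b_p$ thus give a basis of $U$. By induction on the number of sites treated, the vectors $y(K,P)$ form a basis of $E_P$.
\end{proof}

A \emph{move} from $\gamma$ sends each particle $q$ to a site $q'$ of its arc, with no fixed site strictly between $q$ and $q'$. The particle \emph{visits} the sites $p$ of $(q,q']$ in order. It reads $b_p$ and writes a new bit $b'_p$, which is $0$ for $p\neq q'$ and $1$ for $p=q'$. The other bits are unchanged. This gives a configuration $\gamma'=(K',P')$. A particle passes from $L$ to $1$ if and only if it starts at $L$, and it then stops at $1$. We call this a \emph{crossing}.
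\smallbreak

A moving particle holds a \emph{counter}, equal to $D_p$ when it arrives at $p$ and to $D_p-b_p+b'_p$ once it has written $b'_p$. If the particle continues, the latter value is indeed $D_{p+1}$. If it stops, this value is its gap in $\gamma'$, because its new arc consists of the unvisited part of its old arc and of the sites visited by the next particle.
\smallbreak

The \emph{weight} of a visit to a free site $p$ is the coefficient of $a_{b'_p}$ in the expansion of $a_{b_p+D_p}$ in the basis $(a_0,a_1)$. Since $a_2=-a_0-a_1$, the visits of nonzero weight are the following ones, where $g$ is the level of the counter.
\begin{equation}\label{equ:rules}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|c|cc|c}
&\text{carry}&\text{read}&\text{write}&\text{new carry}&\text{new level}&\text{weight}\\ \hline
\text{(i)}&\epsilon&b&b&\epsilon&g&1\\
\text{(ii)}&c\in\{0,1\}&b&c&b&g&(-1)^{1+b+c}\\
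\text{(iii)}&b&b&1-b&\epsilon&g+1-3b&-1
\end{array}
\end{equation}
A visit to a fixed site has weight $1$ and does not change the counter. From now on, we consider only moves whose visits have nonzero weight. A visit of type~(iii) is a \emph{contraction}.
\smallbreak

At $q^+$ the counter is $1$ and the bit is $1$, so rule~(ii) writes $1$. Hence there is exactly one move without contraction, and we denote its result by $R\gamma$. Whenever an active particle reads its own carry at a free site during this move, it may contract instead and finish by rule~(i). The only exception is $(g,b)=(2,1)$, where it would leave its arc.
\smallbreak

For instance, let $(m,n,k)=(1,3,1)$ and $\gamma=([5],\{1\})$, so that the carry is $0$ and $w(\gamma)=011$. The particle writes $0$ at site $2$. At site $3$, either it writes $1$ and stops, and the word is still $011$, or it contracts and stops at site $4$, and the word becomes $00$.
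\smallbreak

Let $\sgn(\gamma)$ be $1$ if $L\notin P$, be $(-1)^{k-1}$ if $L$ is an inactive particle, and be $(-1)^{k+n}$ if $L$ is an active particle.

\begin{Proposition}\label{prop:moves}
The vector $\Theta\xi(\gamma)$ is a sum over the moves from $\gamma$. A move with result $\gamma'$ contributes $\sgn(\gamma)\,\xi(\gamma')$, multiplied by $(-1)^{b_p+p-1}$ for each site $p$ where a contraction occurs.

The word $w(\gamma')$ is obtained from $w(\gamma)$ as follows. Each contraction replaces a factor $bb$ by the letter $1-b$, and the crossing of an active particle moves the last letter to the front.
\end{Proposition}

\begin{proof}
If a support $J$ misses the arc of $q$, then $k\geq2$ and $s_Je_q=s_Je_{q^+}$, so $(\Lambda^ks_J)e_P=0$. Otherwise, let $q'$ be the first element of $J$ in the arc of $q$, for each $q$. Then $(\Lambda^ks_J)e_P$ is $e_{P'}$, multiplied by $(-1)^{k-1}$ if there is a crossing. The sum of the $\pi_J$ over all $J$ giving the same sites $q'$ projects onto $a_{b'_p}$ at each visited free site $p$, and is the identity on the other factors.
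\smallbreak

The factor of $\sigma y(\gamma)$ at $p$ is $a_{b_p+D_p}$. In $\gamma'$, one has $D'_p=1$ if $p$ is visited and $D'_p=D_p+1$ otherwise. The factor of $y(\gamma')$ is thus $a_{b'_p}$ in the first case and $a_{b_p+D_p}$ in the second. Consequently, the sum of projections above sends $\sigma y(\gamma)$ to $y(\gamma')$ times the product of the weights.
\smallbreak

It remains to follow the factor $(-1)^{c+o}$ that an active particle contributes to $\eta$. Rule~(ii) at $p$ turns $(-1)^{c+o(p-1)}$ into $(-1)^{b+o(p)}$, which is the required new factor. A contraction turns it into $(-1)^{b+o(p)}=(-1)^{b+p-1}$, which remains as a coefficient since the particle is now inactive. A crossing changes $o$ from $n-1$ to $0$, which gives an additional sign $(-1)^{n-1}$.
\smallbreak

For the second assertion, note that each particle acts only on its own carry and on the bits of its arc. Rule~(ii) replaces the carry $c$ followed by the bit $b$ with the bit $c$ followed by the carry $b$, so it does not change the word. The effects of rule~(i), of a contraction, and of a crossing are immediate.
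\end{proof}

We can therefore write $\Theta=\Theta_0+\Theta_1+\cdots$ on $F_k$, where $\Theta_i$ collects the moves with $i$ contractions and raises the degree by $i$. Thus $\Theta$ is block triangular, and its block diagonal part is
\begin{equation}\label{equ:theta0}
\Theta_0\,\xi(\gamma)=\sgn(\gamma)\,\xi(R\gamma).
\end{equation}
Since $\Theta$ is invertible, so is $\Theta_0$, and $R$ is a permutation of the configurations.

\subsection{Cycles of configurations}
Let $\Omega_k$ be the set of pairs $(g,w)$, where $g=(g_1,\dots,g_k)$ is a sequence of positive integers not congruent to $1$ modulo $3$, and $w$ is a binary word such that
\begin{equation}\label{equ:omega}
|w|=n-1+\#\{i:3\nmid g_i\},
\qquad
|w|_1=g_1+\dots+g_k-m-2.
\end{equation}
We define a permutation $\rho(g,w):=((g_2,\dots,g_k,g_1),w')$ of $\Omega_k$, together with a length $\ell(g,w)$ and a sign $\sgn(g,w)$.
\begin{itemize}
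\item If $3\mid g_1$, then $w':=w$, the length is $g_1$, and the sign is $(-1)^{k-1}$.
\item If $3\nmid g_1$, then $w'$ is obtained by moving the last letter $c$ of $w$ to the front, the length is $g_1-c$, and the sign is $(-1)^{k+n}$.
\end{itemize}
For an orbit $O$ of $\rho$, let $\ell(O)$ be the sum of the lengths of its elements and $\sgn(O)$ be the product of their signs. We set
\begin{equation}\label{equ:pi}
\Pi_k(x):=\prod_{O\in\Omega_k/\rho}\bigl(x^{\ell(O)}-\sgn(O)\bigr),
\qquad
\Pi_0(x):=\frac{(x^3-1)^{(2^{n-1}+(-1)^n)/3}}{(x-1)^{(-1)^n}}.
\end{equation}

\begin{Proposition}\label{prop:cycles}
For any $k\geq0$, the characteristic polynomial of $\Theta$ on $F_k$ is $\Pi_k$.
\end{Proposition}

\begin{proof}
On $F_0$, which has dimension $2^{n-1}$, the rational operator $\sigma$ satisfies $\sigma^3=1$ and has trace $(-1)^{n-1}$. This gives $\Pi_0$.
\smallbreak

Let $k\geq1$, and let $\Sigma$ be the set of configurations with $L\in P$. Every cycle of $R$ meets $\Sigma$, because particles advance at each step and cannot skip $L$. For $\gamma\in\Sigma$, let $\phi(\gamma):=(g,w(\gamma))$, where $g$ lists the levels of the particles by decreasing position. The gaps have sum $\#K$, so~\eqref{equ:omega} holds and $\phi(\gamma)\in\Omega_k$. Moreover, $\ell(\phi(\gamma))$ is the gap of the particle $L$, and $\sgn(\phi(\gamma))=\sgn(\gamma)$.
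\smallbreak

The map $\phi$ is injective. Indeed, we know the gap of $L$. Starting at site $1$, we take the bits of the free sites from the beginning of $w$, until we have met a number of elements of $K$ equal to this gap. This locates the first particle. Its level is $g_k$, and if it is active its carry is the next letter of $w$. We then know its gap and can continue in the same way.
\smallbreak

To count $\Omega_k$, regard the first $n-1$ letters of $w$ as the free bits of a support $K$, and subtract the remaining letters, in order, from the entries $g_i$ not divisible by $3$. This is a bijection from $\Omega_k$ to the pairs formed by a support $K$ and a composition of $\#K$ into $k$ positive parts. Hence $\#\Omega_k=\sum_K\binom{\#K-1}{k-1}=\#\Sigma$, and $\phi$ is a bijection.
\smallbreak

Let $\gamma\in\Sigma$, and let $t\geq1$ be minimal with $R^t\gamma\in\Sigma$. These $t$ moves preserve the levels and contain exactly one crossing. By Proposition~\ref{prop:moves}, one has $\phi(R^t\gamma)=\rho(\phi(\gamma))$. The particle that crossed has stopped at $t$ sites $1=q_1<\dots<q_t$, and no other particle has visited a site of $[q_t]$ after it. The support of $R^t\gamma$ therefore has exactly $t$ elements in $[q_t]$, which is the arc of the particle now at $L$. It follows that $t=\ell(\phi(R^t\gamma))$.
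\smallbreak

Thus the cycles of $R$ correspond to the orbits $O$ of $\rho$. The cycle corresponding to $O$ has length $\ell(O)$, and the product of its signs in~\eqref{equ:theta0} is $\sgn(O)$. It contributes the factor $x^{\ell(O)}-\sgn(O)$ to the characteristic polynomial of $\Theta_0$, which is also that of $\Theta$.
\end{proof}

\subsection{Coxeter polynomials}\label{subsec:poly}

\begin{Theorem}\label{thm:main}
For any $m\geq0$ and $n\geq1$, the Coxeter matrix $C$ of $\W(m,n)$ satisfies
\begin{equation}\label{equ:main}
\det\bigl(x-(-1)^{m+n}C\bigr)=\prod_{k=0}^m\Pi_k(x)^{(-1)^{m-k}}.
\end{equation}
In particular, the Coxeter polynomial of $\W(m,n)$ is a product of cyclotomic polynomials.
\end{Theorem}

\begin{proof}
Let $\chi_k$ be the characteristic polynomial of $\Theta$ on $V_k$. By Propositions~\ref{prop:model} and~\ref{prop:cycles}, one has $\chi_0=\Pi_0$ and $\chi_k\chi_{k-1}=\Pi_k$, and the left-hand side of~\eqref{equ:main} is $\chi_m$. This gives the formula. Since $\chi_m$ divides $\Pi_m$, all eigenvalues of the integer matrix $C$ are roots of unity.
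\end{proof}

For instance, let $m=n=2$. Then $\Pi_0=x^2+x+1$ and $\Pi_1=x^9-1$. The orbits in $\Omega_2$ are those of $((2,2),000)$, $((2,5),111)$, and $((2,3),01)$, and they give $\Pi_2=(x^2-1)(x^5-1)(x^9-1)$. The Coxeter polynomial of $\W(2,2)$ is therefore $(x^2+x+1)(x^2-1)(x^5-1)$.
\smallbreak

For Hochschild lattices, Chapoton's \emph{modified Coxeter polynomial} is precisely $f_n(x):=\det(x-(-1)^{n+1}C)$. Let $N(n,j,d)$ be the number of rotation classes of cardinality $d$ among the binary words of length $n$ with $j$ letters $1$.

\begin{Theorem}\label{thm:hoch}
For any $n\geq1$, the modified Coxeter polynomial of $\Tr(n)$ is
\begin{equation}\label{equ:hoch}
f_n(x)=\frac{1}{\Pi_0(x)}
\prod_{j\equiv0}\bigl(x^{j+3}-1\bigr)^{\binom{n-1}{j}}
\prod_{j\equiv2}\ \prod_{d\mid n}\Bigl(x^{d(j+3)-dj/n}-(-1)^{(n-1)d}\Bigr)^{N(n,j,d)},
\end{equation}
where $j\in[0,n]$, the congruences are modulo $3$, and factors with exponent zero are omitted.
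\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:main}, one has $f_n=\Pi_1/\Pi_0$. An element of $\Omega_1$ with $|w|_1=j$ has $g_1=j+3$. If $j\equiv0$, then $|w|=n-1$, and this element is a fixed point of length $j+3$ and sign $1$. If $j\equiv2$, then $|w|=n$ and $\rho$ rotates $w$. In a rotation class of cardinality $d$, exactly $dj/n$ words end with $1$, and each word has sign $(-1)^{n+1}$.
\end{proof}

For instance, for $n=4$ the classes of $1100$ and $1010$ give $x^{18}-1$ and $x^9-1$. For $n=10$, the values $j=2,5,8$ give
\begin{equation*}
(x^{48}-1)^4(x^{24}+1),\qquad(x^{75}-1)^{25}(x^{15}-1),\qquad(x^{102}-1)^4(x^{51}+1).
\end{equation*}
Both cases agree with the table in the appendix of~\cite{Com21}.
\smallbreak

Let us compare~\eqref{equ:hoch} with Chapoton's proposal, which writes $f_n=\prod_i(x^i-1)^{d_n(i)}$ in two steps. His first step gives exactly $1/\Pi_0$ and the product over $j\equiv0$. His second step attaches to each $j\equiv2$ the numbers $I=n(j+3)-j$ and $D=\binom nj/n$. It sets $d_n(I)=D$ when $D$ is an integer, and the other case is the ambiguous one. When $\gcd(n,j)=1$, our factor is indeed $(x^I-1)^D$. In general it has degree $ID$, but the integrality of $D$ does not suffice. For $n=18$ and $j=8$, one has $I=190$ and $D=2431$, whereas the factor is
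\begin{equation*}
(x^{190}-1)^{2424}(x^{95}+1)^{14}.
\end{equation*}
No other factor of $f_{18}$ contributes to $d_{18}(190)$, so that $d_{18}(190)=2438$.

\subsection{Jordan blocks and periodicity}

\begin{Proposition}\label{prop:jordan}
For any $m\geq0$ and $n\geq1$, the Jordan blocks of the Coxeter matrix of $\W(m,n)$ have size at most $1+\min(m,\lfloor n/2\rfloor)$.
\end{Proposition}

\begin{proof}
The case $m=0$ follows from $\sigma^3=1$. For $k\geq1$, choose $N\geq1$ with $\Theta_0^N=1$ on $F_k$. Then $\Theta^N-1$ raises the degree, so the Jordan blocks on $F_k$ have size at most one more than the largest degree. On $F_m$ the degree is at most $m$. On $F_{m+1}$ it is at most $n/2$, because the $m+1$ gaps have sum at most $m+n+1$ and an inactive particle has gap at least $3$. Finally, $V_m$ is both a subspace of $F_m$ and a quotient of $F_{m+1}$.
\end{proof}

We now show that nontrivial blocks occur. Let $m\geq1$ and let us work in $F_m$. Let $\psi$ be a linear map on $F_m$ that vanishes in all degrees other than $1$ and satisfies $\psi\Theta_0=\lambda\psi$, where $\lambda=\pm1$. We denote by $\mu(v)$ the mean value of the periodic sequence $t\mapsto\lambda^t\psi\Theta_1\Theta_0^tv$. It depends only on the component of degree $0$ of $v$.

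\begin{Lemma}\label{lem:criterion}
If $C$ has finite order, then $\mu$ vanishes on $V_m$.
\end{Lemma}

\begin{proof}
Let $N\geq2$ be even with $\Theta_0^N=1$. On $V_m$, the operator $\Theta^N$ is unipotent and of finite order, so it is the identity. Up to terms that raise the degree by at least $2$, one has $\Theta^N-1=\sum_{t=0}^{N-1}\Theta_0^{N-1-t}\Theta_1\Theta_0^t$. Hence $0=\psi(\Theta^N-1)v=\lambda N\mu(v)$ for $v\in V_m$.
\end{proof}

To construct $\psi$, we borrow the sign conventions of Connes' cyclic complex~\cite{Lod98}. Consider the space spanned by symbols $[w]$, for binary words $w$, with the relations $[wb]=(-1)^{|w|}[bw]$ for each letter $b$. It is a direct sum over rotation classes, and $[w]\neq0$ when the rotations of $w$ are distinct. For $b\in\{0,1\}$ and $|w|\geq3$, let $d_b[w]$ be the sum of one term for each cyclically adjacent pair $bb$ in $w$. This term is
\begin{equation}\label{equ:d}
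(-1)^{|w'|}[w'(1-b)w'']\ \text{ if }w=w'bbw'',
\qquad
-[w'(1-b)]\ \text{ if }w=bw'b.
\end{equation}
Each term is compatible with the rotation relations, so $d_b$ is well defined.
\smallbreak

Let $n\geq4$, and let $j\in[0,n-2]$ be a multiple of $3$. We say that a configuration has \emph{type} $g$ if its multiset of levels consists of $g$ and of $m-1$ copies of $2$. If $\gamma$ has type $j+3$ and its inactive particle is the $i$-th one by increasing position, we set $\psi\xi(\gamma):=(-1)^i[w(\gamma)]$. On the other basis vectors, $\psi$ is zero.
\smallbreak

This map satisfies $\psi\Theta_0=\psi$. Indeed, an inactive crossing has sign $(-1)^{m-1}$ and changes $i$ from $m$ to $1$. An active crossing has sign $(-1)^{m+n}$, increases $i$ by $1$, and rotates a word of length $m+n-2$. In both cases the signs cancel. The next two lemmas concern this choice of $\psi$.

\begin{Lemma}\label{lem:mean}
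There are constants $\alpha>\beta>0$ such that $\mu(\xi(\gamma))=\alpha\,d_0[w(\gamma)]$ for all $\gamma$ of type $j+2$, and $\mu(\xi(\gamma))=-\beta\,d_1[w(\gamma)]$ for all $\gamma$ of type $j+5$.
\end{Lemma}

\begin{proof}
The word $w:=w(\gamma)$ has length $m+n-1$, so the sign of a crossing is the sign of the corresponding rotation. Thus $\Theta_0$ preserves $[w]$.
\smallbreak

Consider a move whose only contraction is made by the $i$-th particle at a site $p$, on a pair $bb$, and whose result has type $j+3$. The pair is preceded by $(p-2)+(i-1)$ letters. A crossing in the same move does not affect the value of $\psi$, as above. By Proposition~\ref{prop:moves}, the contracted word appears in $\psi\Theta_1$ with the sign $(-1)^{b+p-1+i}$. The move therefore contributes $(-1)^b$ times the corresponding term of $d_b[w]$.
\smallbreak

Under iteration of $R$, each particle meets the successive pairs of the cyclic word $w$, one for each free site visited, and it writes the successive letters of $w$. During $m+n-1$ turns around the circle, it meets each pair $n-1$ times. It stops once at each fixed site visited and once for each letter $1$ written on a free site. Hence it meets each pair with the frequency
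\begin{equation*}
r(|w|_1),\qquad\text{where}\quad r(l):=\frac{n-1}{(m+n-1)(m+2)+(n-1)l}.
\end{equation*}

In type $j+2$, one has $|w|_1=m+j-2$, and type $j+3$ is reached exactly when a particle of level $j+2$ contracts a pair $00$. There are $m$ such particles if $j=0$, and one otherwise. We take for $\alpha$ this number times $r(m+j-2)$. In type $j+5$, one has $|w|_1=m+j+1$, and the particle of level $j+5$ must contract a pair $11$. We take $\beta:=r(m+j+1)$. Since $r$ is positive and strictly decreasing for $l\geq-1$, one has $\alpha>\beta>0$.
\end{proof}

\begin{Lemma}\label{lem:vector}
Let $z:=0^{n-1-j}1^{m+j}0$. There is $v\in V_m$ such that $\mu(v)=(\alpha\,d_0d_1+\beta\,d_1d_0)[z]$.
\end{Lemma}

\begin{proof}
Let $K$ be the support with free bits $B=b_2\cdots b_n:=0^{n-1-j}1^j$, so that $z=B1^m0$. Let $P:=[n+1,L]$, $P_i:=P\setminus\{n+i\}$, and $y:=y(K,P)$. By~\eqref{equ:exact}, the vector
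\begin{equation*}
v:=(-1)^{mn+n}\,\partial(y\otimes e_P)=(-1)^{mn+n}\sum_{i=1}^{m+1}(-1)^{i-1}y\otimes e_{P_i}
\end{equation*}
belongs to $V_m$. We expand it in the basis $\xi(\gamma)$. For each term of degree $0$, we record the type of $\gamma$ and the product of its coefficient by $[w(\gamma)]$. All particles lie after the free sites, so $\eta(\gamma)$ is $(-1)^{mn}$ times one sign $-1$ for each carry $0$.
\smallbreak

For $i\geq2$, one has $y=y(K,P_i)$. If $i=m+1$, the last particle has gap $j+3$ and the degree is positive. If $2\leq i\leq m$, the type is $j+2$ and we record
\begin{equation}\label{equ:rec1}
(-1)^{n+i-1}[B1^{i-2}01^{m-i}0].
\end{equation}

For $i=1$, we expand $y$ in the basis $y(K',P_1)$, going from site $n$ down to site $2$ as in Lemma~\ref{lem:basis}. Let $\delta:=D'_{p+1}-D_{p+1}$, which equals $1$ for $p=n$. The automorphism $a_{D'_{p+1}-1+l}\mapsto a_{2l}$ of $U$ sends the factor of $y(K',P_1)$ at $p$ to $a_{b'_p}$, and the factor of $y$ to $a_{b_p+\delta}$. The next value of $\delta$ is $\delta-b_p+b'_p$. The expansion is therefore given by the table~\eqref{equ:rules}, applied from right to left to all free sites, with initial carry $1$. If $B'$ is the word of free bits of $K'$, then the particle $L$ has gap $|B'|_1+3$ and the other particles have gap $1$. There are two cases.
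\begin{itemize}
\item Without contraction, $B'=b_3\cdots b_n1$. Since $b_2=0$, the weight is $(-1)^n$ and the type is $j+5$. We record
\begin{equation}\label{equ:rec2}
[b_3\cdots b_n1^{m+1}].
\end{equation}
\item A contraction occurs at a site $p$ with $b_p=b_{p+1}=b$, where $b_{n+1}=1$. Then $B'$ is obtained from $B1$ by replacing this pair by $1-b$, and the weight is $(-1)^{n-p+b}$. The type is $j+5$ if $b=0$ and $j+2$ if $b=1$. We record
\begin{equation}\label{equ:rec3}
(-1)^{p+b+1}[B'1^{m-1}0].
\end{equation}
\end{itemize}
Let us compare~\eqref{equ:rec1},~\eqref{equ:rec2}, and~\eqref{equ:rec3} with~\eqref{equ:d}. The records of type $j+2$ are exactly the terms of $d_1[z]$, and those of type $j+5$ are exactly the terms of $-d_0[z]$. The result follows from Lemma~\ref{lem:mean}.
\end{proof}

\begin{Theorem}\label{thm:order}
For any $m\geq1$, the Coxeter matrix of $\W(m,n)$ has infinite order if $n\geq7$ or if $\min(m,n)\geq4$. The Coxeter matrix of $\Tr(n)$ has finite order if and only if $n\leq3$.
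\end{Theorem}

\begin{proof}
Take $j:=3$ if $n\geq7$, and $j:=0$ otherwise. Under the hypotheses of the first assertion, $[z]=\pm[0^s1^t]$ with $s,t\geq4$. In $d_0d_1[0^s1^t]$ and $d_1d_0[0^s1^t]$, the terms where the second pair contains the letter just created are multiples of $[0^{s-1}1^{t-1}]$. The other terms come from two disjoint pairs, and by~\eqref{equ:d} they have opposite signs in the two expressions. Their words are
\begin{equation*}
0^i\,1\,0^{s-2-i}\,1^l\,0\,1^{t-2-l},\qquad i\in[0,s-2],\quad l\in[0,t-2].
\end{equation*}
Such a word is a rotation of $0^{s-2}101^{t-2}$ exactly when $(i,l)$ is $(s-2,0)$, $(0,1)$, or $(s-3,t-2)$. Hence the coefficients of the nonzero symbol $[0^{s-2}101^{t-2}]$ in the two expressions are opposite odd integers. As $\alpha\neq\beta$, Lemmas~\ref{lem:vector} and~\ref{lem:criterion} prove the first assertion.
\smallbreak

Now let $m=1$. The polynomials $f_1=x^2+x+1$, $f_2=(x-1)(x^4+1)$, and $f_3=(x^{13}-1)/(x-1)$ have simple roots, so the order is finite for $n\leq3$. For $n=5$, take $j:=3$. One has
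\begin{equation*}
d_1d_0[001111]=d_1[11111]=5[0111],
\qquad
d_0d_1[001111]=d_0\bigl(2[00011]-[00101]\bigr)=-5[0111],
\end{equation*}
and we conclude as before.
\smallbreak

For $n\in\{4,6\}$, we use another map $\psi$. For $\gamma=(K,\{q\})$, let $h(\gamma):=\#(K\cap[q])$. We set $\psi\xi(\gamma):=(-1)^{h(\gamma)}$ if the free bits of $K$ are $1110^{n-4}$, and $\psi\xi(\gamma):=0$ otherwise. This support has six elements, so $\psi$ is concentrated in degree $1$ and $\psi\Theta_0=-\psi$. Let $\gamma:=\phi^{-1}((5),110^{n-2})$, with $\phi$ as in the proof of Proposition~\ref{prop:cycles}. Since $\sigma^3=1$, the vector $v:=(\Theta^3-1)\xi(\gamma)$ belongs to $V_1$, and $\mu(v)=-2\mu(\xi(\gamma))$.
\smallbreak

Write $\Theta_0^t\xi(\gamma)=(-1)^{t+h(R^t\gamma)}\tau_t\,\xi(R^t\gamma)$. A move without crossing increases $h$ by $1$ and preserves $\tau_t$. A crossing with carry $c$ has sign $-1$ and changes $h$ from $5-c$ to $1$, so it multiplies $\tau_t$ by $(-1)^c$. Thus $\tau_t=-\tau_0$ when the word is $10^{n-2}1$, and $\tau_t=\tau_0$ for all other rotations. A contraction at time $t$ and site $p$ producing $1110^{n-4}$ contributes $(-1)^p\tau_t$ to $(-1)^t\psi\Theta_1\Theta_0^t\xi(\gamma)$. Such contractions come from $00110^{n-4}$ with $p=2$, from $110^{n-2}$ with $p=4$, and, if $n=4$, from $1001$ with $p=3$. Each of them contributes $\tau_0$. Therefore $\mu(v)\neq0$, and Lemma~\ref{lem:criterion} applies.
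\end{proof}

By Proposition~\ref{prop:jordan} and Theorem~\ref{thm:order}, the largest Jordan block for $\Tr(n)$ has size exactly $2$ for all $n\geq4$. A fractionally Calabi--Yau algebra has a Coxeter matrix of finite order~\cite{dlP13}, so the incidence algebra of $\Tr(n)$ is not fractionally Calabi--Yau for $n\geq4$. For $m\geq2$, we do not decide here whether the order is finite when $n\in\{2,3\}$, nor for the six pairs with $m\in\{2,3\}$ and $n\in\{4,5,6\}$.

\section{Combinatorial properties}\label{sec:chains}
A \emph{$k$-chain} is a weakly increasing sequence of $k$ elements. Combe~\cite{Com21} shows that the number of $k$-chains of $\Tr(n)$ has the form $(k+1)^{n-k-1}P_k(n)$ for a polynomial $P_k$. She obtains the same form for the \emph{mini-Hochschild poset}, which consists of the triwords beginning with $1$. From the cases $k\leq5$, she suggests that the constant terms count connected functions in the first case and are factorials in the second. Lemma~\ref{lem:code} gives a short proof. Let $\mathrm{e}_j$ be the $j$-th elementary symmetric polynomial.

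\begin{Proposition}
For any $n\geq1$ and $k\geq1$, one has
\begin{equation}\label{equ:chains}
P_k(n)=\sum_{l=0}^k\sum_{j=0}^l\binom{n-1}{j}(k+1)^{k-j}\,\mathrm{e}_j(1,\dots,l).
\end{equation}
The polynomial of the mini-Hochschild poset is the summand $l=k$, and its constant term is $k!$. The constant term of $P_k$ is the number of connected functions on $k+1$ labeled points.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:code}, a $k$-chain consists of supports $K_1\supseteq\dots\supseteq K_k$ and of sites $q_1\leq\dots\leq q_k$ with $q_i\in K_i\cap[n+1]$. Fix the sequence $(q_i)$. For each free site $p$, we have to choose how many of the supports contain $p$. There are $k+1$ choices if $p$ does not occur in the sequence, and $k+1-i$ choices if its last occurrence is $q_i$.
\smallbreak

The sequence itself is determined by the number $k-l$ of its terms equal to $1$, by the $j$ free sites that it uses, and by the indices of their last occurrences, which form a subset of $[k-l+1,k]$. Summing over these data gives~\eqref{equ:chains}. The chain lies in the mini-Hochschild poset exactly when $l=k$.
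\smallbreak

Since $\binom{-1}{j}=(-1)^j$, the summand of index $l$ takes at $n=0$ the value
\begin{equation*}
(k+1)^{k-l}\prod_{i=1}^l(k+1-i)=\binom{k+1}{l+1}\cdot l!\cdot(l+1)(k+1)^{k-l-1}.
\end{equation*}
For $l=k$ this is $k!$. In general, by Cayley's formula for rooted forests, it counts the ways to choose $l+1$ of the $k+1$ points, a cycle on them, and a spanning forest rooted at them. These are the connected functions whose cycle has length $l+1$.
\end{proof}

\end{document}
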